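# Simultaneous Confidence Bands for All the Gradient Lines of a Density and for Its Modal Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We address inference for the whole gradient ascent flow of a Morse–Smale density. Using a kernel density estimator and a multiplier bootstrap, we build confidence bands that hold simultaneously for all starting points in an upper level set and for all times, including along lines that pass arbitrarily close to saddle points. We also build a thin zone outside of which every point is assigned to its true modal cluster. Both constructions have asymptotically exact level, uniformly over a smoothness class, and their widths follow the local standard error. For a single line, we find the limit distribution of the maximal error over the infinite time horizon, answering a question of Arias-Castro and Qiao.

## 1 Introduction

Let $f$ be a density on $\mathbb R^d$, $d\ge2$, and let $\phi_t(x)$ denote its gradient ascent flow,
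$$\partial_t\phi_t(x)=\nabla f(\phi_t(x)),\qquad \phi_0(x)=x.$$
In modal clustering [6, 12], two points belong to the same cluster when the flow carries them to the same mode. From an iid sample $X_1,\dots,X_n$, one forms
$$\hat f(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad K_h=h^{-d}K(\cdot/h),$$
and estimates $\phi_t$ by the flow $\hat\phi_t$ of $\hat f$.

Arias-Castro and Qiao [2] recently obtained confidence bands for $\phi_t(x_0)$, with $x_0$ fixed and $t$ in a bounded interval. They leave open both the limit distribution and the bands on the infinite horizon [2, Sec 7.2].

Clustering asks for more. It concerns all starting points at once, and the points in doubt are those whose lines linger near saddles. Finite-horizon arguments break down there, since their constants grow exponentially with time. The difficulty is real: a point lying between the true and the estimated cluster boundaries is carried by the two flows to different modes.

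### 1.1 Contribution

Although the map $\phi_t$ is unstable for large $t$, its graph $\{(x,\phi_t(x))\}$ is stable. We show that the normal displacement of the graph is linear in $\hat f-f$, with a remainder that is uniform in $x$ and $t$. Below, $S=\{f\ge\lambda\}$ for a chosen level $\lambda>0$.

**Contribution 1.** We construct sets $\widehat{\mathcal B}(x,t)$ such that
$$\mathbb P\big(\phi_t(x)\in\widehat{\mathcal B}(x,t)\text{ for all }x\in S\text{ and all }t\ge0\big)\to1-\alpha .$$
For $x$ inside a cluster, they are asymptotically Studentized ellipsoids.

**Contribution 2.** We construct a zone $\widehat{\mathcal U}$ such that the probability that every point of $S\setminus\widehat{\mathcal U}$ is correctly clustered tends to $1-\alpha$. At a regular boundary point, its half-width is a quantile of order at most $\sqrt{\log n}$ times the standard error of the boundary at that point.

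**Contribution 3.** For a line that ends at a mode, we derive the limit law of $\sqrt{nh^{d+2}}\sup_{t\ge0}|\hat\phi_t(x_0)-\phi_t(x_0)|$, and we give an exact Studentized band on $[0,\infty)$.

### 1.2 More related work

The finite-horizon theory of [2] builds on Koltchinskii, Sakhanenko and Cai [17]. Consistency of a single line on the infinite horizon is shown in [1].

For clusters, risk bounds appear in [3], and first-order asymptotics in dimension one in [5]. Chen, Genovese and Wasserman [8] bound the Hausdorff error of the boundaries by the maximal error in the gradient, under a positivity condition on the Hessian along the boundary. Confidence regions are available for modes [13], level sets [18] and ridges [7], and conformal sets for mixture labels are studied in [16]. We know of no published confidence region for the flow as a whole, or for modal clusters.

Several of our tools come from dynamical systems. Expressing transversality as the absence of bounded adjoint solutions, and deducing exponential estimates by compactness, are ideas of Mañé [19] and of Sacker and Sell [23]. Theorem 3.1(b) is a form of Lipschitz shadowing; see [22]. The functional (3.1) is a Melnikov integral; see [21]. Harvey and Lawson [15] study a gradient flow through its graphs. We prove the versions that we need.

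On the statistical side, we rely on the Gaussian approximations of [9]. We borrow additive penalties from multiscale testing [10], and the regularization of variances from [2].

### 1.3 Content

Section 2 gives the assumptions. Section 3 establishes the uniform linearization. Section 4 constructs the confidence regions and proves the main results, Theorems 4.1 and 4.2. Section 5 treats a single line, and Section 6 discusses limitations.

## 2 Setting

We write $|\cdot|$ for the Euclidean and operator norms, $\|\cdot\|$ for the supremum norm, and $\|\cdot\|_1$ for the $L^1$ norm in time.

**Assumption 1.** The reference density $f_0$ has bounded derivatives up to order three and vanishes at infinity. The level $\lambda\in(0,\max f_0)$ is a regular value. The critical points in $\{f_0\ge\lambda\}$ are non-degenerate, and their stable and unstable manifolds intersect transversally.

Fix $\lambda_0\in(0,\lambda)$ such that $[\lambda_0,\lambda]$ contains no critical value, and put $S_0=\{f_0\ge\lambda_0\}$. Let $\mathcal V$ be the set of $C^2$ functions $F$ with $\|\nabla^m(F-f_0)\|\le\delta$ for $m=0,1,2$. The constant $\delta>0$ depends only on $f_0$ and $\lambda$, and will be decreased finitely many times.

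The true density ranges over the class $\mathcal F$ of densities that satisfy these three bounds with $\delta/2$ in place of $\delta$, and whose derivatives up to order $m_0$ are bounded by $\bar\kappa$. Our procedures do not use $f_0$, $\delta$ or $\bar\kappa$.

The following facts are standard [20, Ch 2]. For $F\in\mathcal V$, the set $S_0$ is forward invariant and contains $\{F\ge\lambda-\delta\}$ with a fixed margin. The critical points of $F$ in $S_0$ correspond to those of $f_0$ and have the same signatures. Corresponding critical points of $F,\tilde F\in\mathcal V$ are within $C\|\nabla(F-\tilde F)\|$ of each other. Every line in $S_0$ converges to one of these points.

Consider a critical point with exactly one positive Hessian eigenvalue. For $f_0$, transversality forces both branches of its unstable manifold to end at modes. By continuity, they end at the corresponding modes for every $F\in\mathcal V$. We call the point a *pass* if these two modes are different.

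**Assumption 2.** The kernel $K$ is $C^2$, is supported in the unit ball, integrates to one, and has vanishing moments of orders $1,\dots,k_0$. The translates and dilates of its derivatives of order at most two form VC classes.

**Assumption 3.** With $r=(m_0-1)\wedge(k_0+1)$, there is $a_0>0$ such that $nh^{d+5}\ge n^{a_0}$ and $nh^{d+1+2r}\le n^{-a_0}$.

Such bandwidths exist when $m_0\ge4$ and $k_0\ge2$. Put
$$\ell=\log n,\qquad v=(nh^{d+2})^{-1/2},\qquad \sigma_0=(nh^{d+1})^{-1/2}/\ell,\qquad \varepsilon_n=n^{-a_0/4}.$$
With independent standard normal multipliers $\omega_i$, define
$$g=\hat f-f,\qquad g^\circ=\hat f-\mathbb E\hat f,\qquad g^*=\frac1n\sum_i\omega_i\big(K_h(\cdot-X_i)-\hat f\big),\qquad \eta_m=\|\nabla^mg\|.$$

Starred probabilities and expectations are conditional on the sample. "Whp" means with probability tending to one, uniformly over $f\in\mathcal F$. Where measurability is in doubt, probabilities are outer probabilities. Constants $C,c>0$ may change from line to line, and depend on $f\in\mathcal F$ only where $f$ is said to be fixed.

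We write $\mathsf{neg}$ for any quantity bounded by $\ell^Cn^{-a_0/2}$, so that $\mathsf{neg}=o(\varepsilon_n)$. By Assumption 3, $v/h=\mathsf{neg}$, and
$$v^2/h,\quad h^r,\quad (nh^{d+1})^{-1},\quad 1/n\qquad\text{are all of the form }\mathsf{neg}\cdot\sigma_0. \tag{2.1}$$

**Lemma 2.1.** *For $m=0,1,2$, the quantity $\mathbb E\|\nabla^mg^\circ\|^2$ is at most $C\ell/(nh^{d+2m})$. Whp, so are $\|\nabla^mg^\circ\|^2$, $\|\nabla^mg^*\|^2$ and $\mathbb E^*\|\nabla^mg^*\|^2$. The bias of $\nabla\hat f$ is $O(h^r)$. Whp, $\hat f\in\mathcal V$ and*
$$\eta_0+\eta_1\le C\sqrt\ell\,v,\qquad \eta_2\le C\sqrt\ell\,v/h.$$

These bounds are standard. Those on $g^\circ$ follow from Talagrand's inequality for VC classes, whose constants involve $f$ only through $\|f\|$ [14]. Those on $g^*$ follow from Dudley's bound and Gaussian concentration, since whp no ball of radius $h$ holds more than $Cnh^d$ observations. The biases follow from Taylor's formula.

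## 3 Uniform linearization

An *arc* of $F$ is a solution $\gamma$ of $\gamma'=\nabla F(\gamma)$ on $[0,T]$, where $0\le T\le\infty$. When $T=\infty$, all terms evaluated at $T$ are to be omitted.

Write $A(t)=\nabla^2F(\gamma(t))$. A *covector* along $\gamma$ is a bounded solution of
$$\nu'=-A\nu,\qquad |\nu(0)|^2+|\nu(T)|^2=1.$$
For finite $T$, the vectors $(\nu(0),-\nu(T))$ are the unit normals to the graph of the time-$T$ map. For $T=\infty$, the vectors $\nu(0)$ are the unit normals to the stable manifold that contains $\gamma$. Define
$$L_{\gamma,\nu}(G)=\int_0^T\langle\nu(t),\nabla G(\gamma(t))\rangle\,dt,\qquad [\nu,u]=\langle\nu(0),u(0)\rangle-\langle\nu(T),u(T)\rangle. \tag{3.1}$$

**Theorem 3.1.** *Let $F,\tilde F\in\mathcal V$, and let $\gamma$ be an arc of $F$ in $S_0$. The following hold with constants $C,\mu>0$ that do not depend on $F$, $\tilde F$, $\gamma$ or $T$.*

*(a) Every covector satisfies $|\nu(t)|\le C(e^{-\mu t}+e^{-\mu(T-t)})$.*

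*(b) There is an arc $\tilde\gamma$ of $\tilde F$ on $[0,T]$ with $\|\tilde\gamma-\gamma\|\le C\|\nabla(F-\tilde F)\|$. We call it a shadow of $\gamma$.*

*(c) Suppose that the Hessians of $F$ and $\tilde F$ are uniformly within $\eta$ of that of some $f\in\mathcal F$. For any arc $\tilde\gamma$ of $\tilde F$ on $[0,T]$ with $\epsilon=\|\tilde\gamma-\gamma\|<\infty$, and any covector $\nu$ along $\gamma$,*
$$\big|[\nu,\tilde\gamma-\gamma]-L_{\gamma,\nu}(F-\tilde F)\big|\le C\epsilon(\epsilon+\eta).$$

The rest of this section proves the theorem.

### 3.1 Preliminaries

**Lemma 3.1.** *Let $\gamma$ be an arc of $F\in\mathcal V$ in $S_0$. If $w$ is a bounded $C^1$ function and $\zeta=w'+Aw$, then*
$$|w(t)|\le C\Big(e^{-\mu t}|w(0)|+e^{-\mu(T-t)}|w(T)|+\int_0^Te^{-\mu|t-s|}|\zeta(s)|\,ds\Big).$$
*In particular, $\|w\|+\|w\|_1\le C(|w(0)|+|w(T)|+\|\zeta\|_1)$.*

*Proof.* We first show that, for some $T_0$ and for small $\delta$, solutions of $w'=-Aw$ satisfy
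$$|w(t)|\le\tfrac12\max_{|s-t|\le T_0}|w(s)|\qquad\text{whenever }[t-T_0,t+T_0]\subset[0,T].$$
Otherwise there are $F_k\to f_0$ in $C^2$, lines $\gamma_k:[-k,k]\to S_0$, and solutions $w_k$ with $|w_k(0)|=1$ and $|w_k|\le2$. By Arzelà–Ascoli, we obtain a complete line $\gamma$ of $f_0$ in $S_0$, and a bounded solution $w$ on $\mathbb R$ with $|w(0)|=1$. Let $x_\pm$ be the limits of $\gamma$ at $\pm\infty$, which may coincide.

If $y'=Ay$, then $\langle w,y\rangle$ is constant, because $A$ is symmetric. When $y(0)$ is tangent to the stable manifold of $x_+$, we have $y(t)\to0$ as $t\to\infty$, so the constant is zero. The same holds for the unstable manifold of $x_-$, letting $t\to-\infty$. These two tangent spaces span $\mathbb R^d$. Hence $w(0)=0$, a contradiction.

For general $w$, compare with the homogeneous solution that agrees with $w$ at time $t$. Grönwall's inequality gives
$$|w(t)|\le\tfrac12\max_{|s-t|\le T_0}|w(s)|+C\int_{t-T_0}^{t+T_0}|\zeta|. \tag{3.2}$$
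Define $\mu$ by $e^{\mu T_0}=3/2$. Fix $t$, and let $t^*$ maximize $s\mapsto e^{-\mu|s-t|}|w(s)|$. Then $|w(s)|\le\frac32|w(t^*)|$ for $|s-t^*|\le T_0$.

If $t^*$ is at least $T_0$ away from both ends, (3.2) yields $|w(t^*)|\le4C\int_{t^*-T_0}^{t^*+T_0}|\zeta|$. If $t^*<T_0$, Grönwall's inequality yields $|w(t^*)|\le C(|w(0)|+\int_0^{t^*}|\zeta|)$, and similarly near $T$. In each case we conclude from $|w(t)|\le e^{-\mu|t^*-t|}|w(t^*)|$. ∎

### 3.2 Proof of Theorem 3.1

Part (a) is Lemma 3.1 with $\zeta=0$.

For (b), let $\xi$ be bounded and continuous. By Lemma 3.1, the functional
$$w'+Aw\mapsto-\int\langle w,\xi\rangle,\qquad w\in C_c^1(0,T),$$
is well defined on a subspace of $L^1$, and has norm at most $C_1\|\xi\|$ for a constant $C_1$. By Hahn–Banach, it is represented by some $u$ with $\|u\|\le C_1\|\xi\|$. This $u$ solves $u'=Au+\xi$ weakly, and hence classically.

The path $\gamma+u$ is an arc of $\tilde F$ if and only if $u'=Au+R(u)$, where
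$$R(u)=\nabla\tilde F(\gamma+u)-\nabla F(\gamma)-Au.$$
We have $\|R(0)\|\le\eta':=\|\nabla(F-\tilde F)\|\le2\delta$. On the ball $\|u\|\le2C_1\eta'$, the map $R$ has Lipschitz constant at most $2\delta+4C_1\delta\|\nabla^3f_0\|$. This is at most $1/(2C_1)$ for small $\delta$.

Set $u_0=0$. Let $u_1$ solve the linear equation as above with $\xi=R(0)$, and let $u_{k+1}-u_k$ solve it with $\xi=R(u_k)-R(u_{k-1})$. By induction, $\|u_{k+1}-u_k\|\le2^{-k}C_1\eta'$. The limit is the required $u$.

For (c), the difference $u=\tilde\gamma-\gamma$ satisfies
$$u'=Au-\nabla(F-\tilde F)(\gamma)+O(\epsilon(\epsilon+\eta)).$$
Integrate $\frac d{dt}\langle\nu,u\rangle=\langle\nu,u'-Au\rangle$ over $[0,T]$, and use (a). ∎

## 4 Bootstrap confidence regions

### 4.1 Construction and main results

A *line integral* is a functional $L_{\gamma,\nu}$ as in (3.1), for any piecewise continuous $\gamma$ and $\nu$ with $\|\nu\|_1\le C$. With $\psi_L(y)=L(K_h(\cdot-y))$, we have $L(\hat f)=n^{-1}\sum_i\psi_L(X_i)$ and $|\psi_L|\le Ch^{-d-1}$. Define
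$$\sigma^2(L)=\mathbb E\,L(g^\circ)^2,\qquad \hat\sigma^2(L)=\mathbb E^*L(g^*)^2=\frac1{n^2}\sum_i\big(\psi_L(X_i)-L(\hat f)\big)^2,$$
and put $\tau^2=\sigma^2+\sigma_0^2$ and $\hat\tau^2=\hat\sigma^2+\sigma_0^2$.

For $F=f$ or $\hat f$, we consider only critical points in $\{F\ge\lambda-1/\ell\}$ and arcs that start in this set. We treat two settings in parallel.

- **Flow setting.** $\mathcal A(F)$ consists of all finite arcs. $Z(F)$ consists of the critical points that are not modes.
- **Boundary setting.** $\mathcal A(F)$ consists of the infinite arcs that do not converge to a mode. $Z(F)$ consists of the critical points that are neither modes nor passes.

For $\gamma\in\mathcal A(F)$, let
$$\rho(\gamma)=\min\Big\{F(\gamma(0))-\lambda,\ \inf_t\operatorname{dist}(\gamma(t),Z(F))\Big\},\qquad \pi(\gamma)=\ell\min\{1,(2-\ell\rho(\gamma))_+\}.$$
The penalty $\pi$ vanishes when $\rho\ge2/\ell$. It widens the region near $Z(F)$, where normal directions can be unstable, and near the edge of $S$.

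Let $\mathcal L(F)$ be the set of pairs $(L_{\gamma,\nu},\pi(\gamma))$, where $\gamma\in\mathcal A(F)$ and $\nu$ is a covector along $\gamma$. Define
$$Q=\sup_{(L,\pi)\in\mathcal L(\hat f)}\Big\{\frac{|L(g)|}{\hat\tau(L)}-\pi\Big\},\qquad Q^*=\sup_{(L,\pi)\in\mathcal L(\hat f)}\Big\{\frac{|L(g^*)|}{\hat\tau(L)}-\pi\Big\}.$$
Let $\hat q$ be the conditional $(1-\alpha)$-quantile of $Q^*$, for a fixed $\alpha\in(0,1)$.

The *box* of an arc $\hat\gamma\in\mathcal A(\hat f)$ is the set of pairs $(x,z)$ such that $|x-\hat\gamma(0)|\le\ell v$, $|z-\hat\gamma(T)|\le\ell v$, and, for every covector $\nu$ along $\hat\gamma$,
$$\big|\langle\nu(0),x-\hat\gamma(0)\rangle-\langle\nu(T),z-\hat\gamma(T)\rangle\big|\le(\hat q+\pi(\hat\gamma))\,\hat\tau(L_{\hat\gamma,\nu}). \tag{4.1}$$
When $T=\infty$, the box is a set of points $x$.

In the flow setting, let $\widehat{\mathcal B}(x,t)$ be the set of $z$ such that $(x,z)$ lies in the box of some arc of duration $t$. In the boundary setting, let $\widehat{\mathcal U}$ be the union of all boxes. Both depend only on the data and on $K,h,\lambda,\alpha$.

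**Theorem 4.1.** *Under Assumptions 1–3,*
$$\sup_{f\in\mathcal F}\Big|\mathbb P\big(\phi_t(x)\in\widehat{\mathcal B}(x,t)\text{ for all }x\in S,\ t\ge0\big)-(1-\alpha)\Big|\to0 .$$

Let $\mathcal C_j$ be the set of points of $S$ attracted to the $j$th mode of $f$. Let $\widehat{\mathcal C}_j$ be the set of points of $S$ attracted by $\hat\phi$ to the corresponding mode of $\hat f$.

**Theorem 4.2.** *Under Assumptions 1–3, if $f_0$ has a pass in $S_0$, then*
$$\sup_{f\in\mathcal F}\Big|\mathbb P\big(\widehat{\mathcal C}_j\setminus\widehat{\mathcal U}=\mathcal C_j\setminus\widehat{\mathcal U}\text{ for all }j\big)-(1-\alpha)\Big|\to0 .$$

On this event, $\widehat{\mathcal C}_j\setminus\widehat{\mathcal U}\subset\mathcal C_j\subset\widehat{\mathcal C}_j\cup\widehat{\mathcal U}$ for all $j$. The proofs occupy Sections 4.2–4.4, and Section 4.5 describes the size of the regions.

### 4.2 Regular arcs

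**Lemma 4.1.** *For $0<\rho\le1/2$, an arc of $f$ in $S_0$ spends time at most $C\log(1/\rho)$ at distance $\rho$ or more from the critical points.*

*Proof.* Let $V$ be the finite set of critical values, and let $D(x)$ be the distance from $x$ to the critical points. On $S_0$, we have $|\nabla f|\ge cD$ and $\operatorname{dist}(f,V)\le CD^2$. At the times in question, therefore,
$$\tfrac d{dt}f(\gamma)=|\nabla f(\gamma)|^2\ge c\big(\rho^2+\operatorname{dist}(f(\gamma),V)\big).$$
Since $f(\gamma)$ is non-decreasing, the time spent is at most $C\int_0^{\bar\kappa}(\rho^2+\operatorname{dist}(y,V))^{-1}dy$. ∎

Let $\Phi(t,s)$ be the propagator of $y'=Ay$ along an arc $\gamma$ of $f$. For an arc $\hat\gamma$ of $\hat f$, write $\hat A=\nabla^2\hat f(\hat\gamma)$.

**Lemma 4.2.** *Let $f$ have bounded derivatives up to order three, and suppose $|\Phi(t,s)|\le Me^{-\mu(t-s)}$ for $s\le t$, with $M\ge1$. Let $\hat\gamma$ be an arc of $\hat f$ on the same interval as $\gamma$. Put $u=\hat\gamma-\gamma$ and $\epsilon=|u(0)|+\eta_1$. If $M^2(\epsilon+\eta_2)$ is small enough, then $\|u\|\le CM\epsilon$ and*
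$$\Big|u(t)-\Phi(t,0)u(0)-\int_0^t\Phi(t,s)\nabla g(\gamma(s))\,ds\Big|\le CM(\eta_2+\|u\|)\|u\|. \tag{4.2}$$
*If $T<\infty$, the solutions of $\nu'=-A\nu$ and $\hat\nu'=-\hat A\hat\nu$ with a common unit terminal value satisfy $\|\nu-\hat\nu\|+\|\nu-\hat\nu\|_1\le CM^3(\epsilon+\eta_2)$.*

*Proof.* We have $u'=Au+\nabla g(\gamma)+O((\eta_2+|u|)|u|)$. Variation of constants gives (4.2), with $\|u\|$ taken over $[0,t]$. The bound on $\|u\|$ follows by continuity in $t$.

Consequently $\|\hat A-A\|\le CM(\epsilon+\eta_2)$. Moreover,
$$\hat\nu(s)-\nu(s)=\int_s^T\Phi(t,s)^\top(\hat A-A)(t)\,\hat\nu(t)\,dt.$$
In the norm $\|\cdot\|+\|\cdot\|_1$, this integral operator has norm at most $CM^2(\epsilon+\eta_2)\le1/2$, and $\nu$ has norm at most $CM$. The last claim follows. ∎

**Lemma 4.3.** *In both settings, the following holds whp. Let $\gamma\in\mathcal A(f)$ have $\rho(\gamma)\ge1/\ell$. Let $\hat\gamma\in\mathcal A(\hat f)$ have the same duration, with $|\hat\gamma(0)-\gamma(0)|\le2\ell v$. Then*
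$$\|\hat\gamma-\gamma\|+|\pi(\hat\gamma)-\pi(\gamma)|\le\ell^Cv,$$
*and the covectors along the two arcs can be paired so that $\|\nu-\hat\nu\|+\|\nu-\hat\nu\|_1\le\ell^Cv/h$.*

*Proof.* The bound on the penalties follows from the bound on the arcs. Indeed,
$$|\rho(\hat\gamma)-\rho(\gamma)|\le C(\|\hat\gamma-\gamma\|+\eta_0+\eta_1), \tag{4.3}$$
and $\pi$ is $\ell^2$-Lipschitz in $\rho$.

*Flow setting.* Decreasing $\mu$ if needed, the Hessian is at most $-\mu I$ in fixed balls around the modes. By Lemma 4.1, $\gamma$ spends time at most $C\log\ell$ outside these balls. Lemma 4.2 thus applies with $M=\ell^C$. We pair the covectors whose terminal values point in the same direction.

*Boundary setting.* Let $x_*$ be a pass of $f_0$, with Hessian $H$. Suppose that $w$ is bounded on $[t_0,\infty)$ and solves $w'=\pm Hw+\xi$. Let $P$ project onto the contracting directions of $\pm H$. Apply variation of constants from $t_0$ in those directions, and from $\infty$ in the others. On $[t_0,\infty)$, this gives
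$$\|w\|\le|Pw(t_0)|+C_H\|\xi\|. \tag{4.4}$$
Fix a closed ball $B\subset S_0$ around $x_*$, containing no other critical point, on which $|\nabla^2F-H|\le1/(2C_H)$ for all $F\in\mathcal V$.

We claim that, for small $r_1$ and $\delta$, a line of $F\in\mathcal V$ that comes within $2r_1$ of $x_*$ either stays in $B$ from then on or converges to a mode. Otherwise there are $F_k\to f_0$, and lines that start at points tending to $x_*$, leave $B$, and do not converge to a mode. Their exit times tend to infinity. Shifted to their exit times, they converge along a subsequence to a non-constant line of $f_0$ whose past lies in $B$. This line is a branch of the unstable manifold of $x_*$, so it ends at a mode. For large $k$, the $k$th line then enters a small ball around that mode and converges to a mode of $F_k$, a contradiction.

Since $\rho(\gamma)>0$, the arc $\gamma$ converges to a pass. Let $t_0$ be the first time at which it is within $r_1$ of a pass $x_*$ of $f_0$. Before $t_0$, it stays at distance at least $1/\ell$ from all the critical points of $f$. Lemma 4.1 gives $t_0\le C\log\ell$.

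By Grönwall's inequality, $u=\hat\gamma-\gamma$ is at most $\ell^Cv$ on $[0,t_0]$. By the claim, both arcs stay in $B$ after $t_0$. There $u'=Hu+\xi$ with $|\xi|\le|u|/(2C_H)+\eta_1$. Thus (4.4) gives $\|u\|\le\ell^Cv$, and so $\|\hat A-A\|\le\ell^Cv/h$.

The matrix $-H$ has a single contracting direction, with unit vector $e$. On $[t_0,\infty)$, the variation of constants formula behind (4.4) defines a contraction. Hence $\nu'=-A\nu$ has exactly one bounded solution for each value of $\langle e,\nu(t_0)\rangle$. The same holds for $\hat\nu'=-\hat A\hat\nu$. Take both values equal to one, so that both solutions are bounded by 2 on $[t_0,\infty)$.

The difference $w=\nu-\hat\nu$ solves $w'+Aw=(\hat A-A)\hat\nu$. By (4.4), $|w(t_0)|\le\ell^Cv/h$. Grönwall's inequality on $[0,t_0]$ gives $|w(0)|\le\ell^Cv/h$ and $|\nu(0)|\ge\ell^{-C}$. After normalization, the two covectors therefore differ by at most $\ell^Cv/h$ at time zero. Lemma 3.1 and Theorem 3.1(a) complete the proof. ∎

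### 4.3 Calibration

Define the seminorm $\|L\|_*=\sup\{|L(G)|:\|\nabla G\|\le h,\ \|\nabla^2G\|\le1\}$. Then
$$\|L_{\gamma,\nu}-L_{\tilde\gamma,\tilde\nu}\|_*\le\|\nu\|_1\|\gamma-\tilde\gamma\|+h\|\nu-\tilde\nu\|_1 .$$
Call $L$ and $L'$ *close* if $\|L-L'\|_*\le\ell^Cv$. By Lemma 2.1, (2.1) and Minkowski's inequality, whp,
$$L(g),\ L(g^\circ),\ L(g^*),\ \sigma(L),\ \hat\sigma(L)\ \text{ change by }\mathsf{neg}\cdot\sigma_0\text{ when }L\text{ is replaced by a close }L'. \tag{4.5}$$

**Lemma 4.4.** *In both settings, the following hold.*

*(i) There is a deterministic set of at most $n^C$ line integrals such that every functional in $\mathcal L(f)$, and whp every functional in $\mathcal L(\hat f)$, is close to one of them.*

*(ii) Whp, every $(L,\pi)$ in $\mathcal L(f)$ or $\mathcal L(\hat f)$ with $\pi\le\ell/2$ has a partner $(L',\pi')$ in the other family, with $L'$ close to $L$ and $\pi'-\pi=\mathsf{neg}$.*

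*(iii) Some $(L,0)\in\mathcal L(f)$ has $\sigma(L)\ge\sigma_0$.*

*Proof.* (i) Take $L_{\hat\gamma,\nu}$ from $\mathcal L(\hat f)$, and let $\gamma$ be an arc of $f$ that shadows $\hat\gamma$. Then $L_{\gamma,\nu}$ is close to $L_{\hat\gamma,\nu}$, and
$$\|\nu'+\nabla^2f(\gamma)\nu\|_1\le C(\eta_1+\eta_2)\le\ell v/h. \tag{4.6}$$
Members of $\mathcal L(f)$ satisfy this bound trivially.

By Theorem 3.1(a), for a large constant $C_2$, discarding the times farther than $C_2\ell$ from both ends changes the functional by at most $1/n$. What remains is a sum of at most two integrals. After a time shift, each is given by an arc of $f$ in $S_0$ of duration $T\le2C_2\ell$, and by a function $\nu$ with $\|\nu\|+\|\nu\|_1\le C$ that satisfies the final bound in (4.6). This class of pairs $(\gamma,\nu)$ does not depend on the data.

Partition the class according to the cell of a grid of mesh $n^{-C_3}$ that contains $(\gamma(0),T,\nu(0),\nu(T))$. For large $C_3$, Grönwall's inequality shows that two arcs from one cell are within $1/n$ of each other on their common interval. The difference $w$ of the two functions $\nu$ is at most $C\ell v/h$ at the ends of that interval, and $\|w'+Aw\|_1\le C\ell v/h$. By Lemma 3.1, $\|w\|_1\le C\ell v/h$, so the two functionals are close. Choose one representative per cell, and include sums of two representatives.

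(ii) The bound $\pi\le\ell/2$ means $\rho\ge3/(2\ell)$. Take a shadow of the arc for the other function. By (4.3), both arcs have $\rho\ge1/\ell$. In the boundary setting they converge to corresponding critical points. The shadow therefore belongs to the other family, and Lemma 4.3 applies.

(iii) In the flow setting, take the constant arc of duration one at a mode, with $\nu(0)$ an eigenvector of the Hessian. In the boundary setting, take the constant infinite arc at a pass. In both cases $L(G)=\langle w,\nabla G(x_*)\rangle$ with $|w|\ge c$. Hence
$$\sigma^2(L)=v^2\Big(f(x_*)\int\langle w,\nabla K\rangle^2+o(1)\Big)\ge cv^2.\qquad\blacksquare$$

We use the following results from [9, Prop 2.1, Prop 4.1, Lem A.1]. Consider $n$ iid centered vectors in $\mathbb R^p$ whose coordinates have unit variance and are bounded by $B_n$. Over hyperrectangles, the law of their normalized sum is within $C(B_n^2\log^7(pn)/n)^{1/6}$ of the Gaussian law with the same covariance. With probability at least $1-1/n$, so is the conditional law of the Gaussian multiplier version. Moving all faces of a hyperrectangle outward by $a$ increases its Gaussian probability by at most $Ca\sqrt{\log p}$.

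**Proposition 4.1.** *Whp, $c\le\hat q\le C\sqrt\ell$, and on both families $|L(g)|\le C\sqrt\ell\,\hat\tau(L)$ and $\hat\tau(L)/\tau(L)=1+\mathsf{neg}$. Moreover, uniformly over $\mathcal F$,*
$$\mathbb P(Q\le\hat q-\varepsilon_n)\to1-\alpha\qquad\text{and}\qquad\mathbb P(Q\le\hat q+\varepsilon_n)\to1-\alpha.$$

*Proof.* The argument uses only properties (i)–(iii) of Lemma 4.4.

*Step 1: uniform bounds.* Consider any deterministic set of at most $n^C$ line integrals. Bernstein's inequality, the Gaussian tail bound and a union bound give, whp,
$$|L(g^\circ)|\le C\sqrt\ell\,\sigma+\mathsf{neg}\cdot\sigma_0,\qquad|L(g^*)|\le C\sqrt\ell\,\hat\sigma,\qquad\hat\sigma^2-\sigma^2=\mathsf{neg}\cdot\tau^2. \tag{4.7}$$
For the last relation, note that $(\psi_L(X_i)-\mathbb E\psi_L(X_i))/(\sqrt n\,\tau)$ has variance at most one and is bounded by $C\ell h^{-(d+1)/2}$. The bias satisfies $L(g)-L(g^\circ)=\mathsf{neg}\cdot\sigma_0$.

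By (i) and (4.5), the relation $\hat\tau/\tau=1+\mathsf{neg}$ and the bound $|L(g)|+|L(g^*)|\le C\sqrt\ell\,\hat\tau$ extend to both families.

*Step 2: discretization.* By (i), there is a deterministic $\mathcal L_0\subset\mathcal L(f)$ of size at most $n^C$ such that each member of $\mathcal L(f)$ is close to one of its members, with penalties within $1/n$. Include the element from (iii). Let
$$Q_0=\max_{\mathcal L_0}\big\{|L(g^\circ)|/\tau(L)-\pi\big\}\ge0,$$
and define $Q_0^*$ with $g^*$ in place of $g^\circ$. By Step 1, terms with $\pi>\ell/2$ are below $-1$ in all four suprema. Therefore (ii) and (4.5) give $Q-Q_0=\mathsf{neg}$ and $Q^*-Q_0^*=\mathsf{neg}$, whp.

*Step 3: Gaussian approximation.* Let $Q_1$ and $Q_1^*$ be the same maxima over those members of $\mathcal L_0$ that have $\sigma(L)\ge\sigma_0/\ell$. The event $\{Q_1\le t\}$ is a hyperrectangle in the variables $L(g^\circ)/\sigma(L)$. For these variables we may take $B_n=C\ell^2h^{-(d+1)/2}$.

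Let $\Psi$ be the distribution function of the Gaussian counterpart of $Q_1$. By [9], the distribution function of $Q_1$, and whp the conditional distribution function of $Q_1^*$, are uniformly within $o(1)$ of $\Psi$. Since $\tau/\sigma\le2\ell$ on these members, and by (iii),
$$\Psi(t+a)-\Psi(t)\le Ca\ell^{3/2},\qquad\Psi(t)\le\mathbb P\big(|N(0,1)|\le\sqrt2\,t\big). \tag{4.8}$$
By (4.7), the omitted terms are at most $C/\sqrt\ell$. Since $\Psi(C/\sqrt\ell)\to0$, we have $Q_0=Q_1$ and $Q_0^*=Q_1^*$ whp.

*Step 4: conclusion.* By Steps 2 and 3 and (4.8), the distribution function of $Q$, and whp the conditional distribution function of $Q^*$, are uniformly within $o(1)$ of $\Psi$. So whp $\hat q$ lies between deterministic numbers $q_\pm$ with $\Psi(q_\pm)\to1-\alpha$.

Because $\varepsilon_n\ell^{3/2}\to0$, both limits follow from (4.8). The lower bound on $\hat q$ also follows from (4.8), and the upper bound from Step 1. ∎

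### 4.4 Proofs of Theorems 4.1 and 4.2

We work on the intersection of the whp events above. Let $b\in[0,1]$ and $\hat\gamma\in\mathcal A(\hat f)$, and let $\gamma$ be an arc of $\hat f-bg$ with $\|\gamma-\hat\gamma\|\le\ell^Cv$. Theorem 3.1(c) and (2.1) give, for every covector $\nu$ along $\hat\gamma$,
$$[\nu,\gamma-\hat\gamma]=b\,L_{\hat\gamma,\nu}(g)+\mathsf{neg}\cdot\sigma_0. \tag{4.9}$$
By Proposition 4.1, it suffices to show that coverage holds when $Q\le\hat q-\varepsilon_n$ and fails when $Q>\hat q+\varepsilon_n$.

**Coverage holds when $Q\le\hat q-\varepsilon_n$.** Let $\gamma$ be an arc of $\hat f-bg$ that starts in $S$. In the flow setting take $\gamma$ finite. In the boundary setting take $\gamma$ infinite and not converging to a mode.

By Theorem 3.1(b), $\gamma$ has a shadow $\hat\gamma$ for $\hat f$ at distance at most $C\eta_1\le\ell v$, and $\hat\gamma\in\mathcal A(\hat f)$. By (4.9) and the definition of $Q$, the endpoints of $\gamma$ satisfy (4.1). They therefore lie in the box of $\hat\gamma$. With $b=1$, this is the coverage statement of Theorem 4.1.

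For Theorem 4.2, let $x\in S\setminus\widehat{\mathcal U}$. By what we just showed, $x$ is attracted to a mode of $\hat f-bg$ for every $b\in[0,1]$. The sets of $b$ for which it is attracted to the $j$th mode are open and disjoint, and they cover $[0,1]$. One of them is thus all of $[0,1]$. So $x$ has the same label under $f$ and $\hat f$.

**Coverage fails when $Q>\hat q+\varepsilon_n$.** Choose $(\hat L,\hat\pi)\in\mathcal L(\hat f)$ with
$$|\hat L(g)|/\hat\tau(\hat L)-\hat\pi>\hat q+\varepsilon_n.$$
Then $\hat\pi\le C\sqrt\ell\le\ell/2$. Let $(\gamma,\nu)$ give its partner from Lemma 4.4(ii), so that $\rho(\gamma)\ge1/\ell$. We claim that no box of an arc of the same duration contains a point within $1/n$ of the endpoints of $\gamma$.

Suppose that the box of $\tilde\gamma$ does. Then $|\tilde\gamma(0)-\gamma(0)|\le2\ell v$. By Lemma 4.3, we have $\|\tilde\gamma-\gamma\|\le\ell^Cv$ and $\pi(\tilde\gamma)=\hat\pi+\mathsf{neg}$. Moreover, some covector $\tilde\nu$ makes $\tilde L=L_{\tilde\gamma,\tilde\nu}$ close to $\hat L$. By (4.9) and (4.5),
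$$\frac{|[\tilde\nu,\gamma-\tilde\gamma]|}{\hat\tau(\tilde L)}-\pi(\tilde\gamma)\ge\hat q+\varepsilon_n-\mathsf{neg}.$$
But (4.1) bounds the left side by $\hat q+\mathsf{neg}$. This contradiction proves the claim.

In the flow setting, the claim says that $\phi_T(x)\notin\widehat{\mathcal B}(x,T)$ for $x=\gamma(0)\in S$.

In the boundary setting, it says that the ball of radius $1/n$ around $\gamma(0)$ misses $\widehat{\mathcal U}$. This ball lies in $S$. Every point of $S$ that is not attracted to a mode of $\hat f$ lies in its own box. Since the ball is connected and basins are open, the ball lies in a single $\widehat{\mathcal C}_j$.

However, its center is on the stable manifold of a pass of $f$. By the Hartman–Grobman theorem, nearby points on the two sides of this manifold follow the two unstable branches, which end at different modes. The ball thus meets two true clusters, and coverage fails. ∎

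### 4.5 Size of the regions

**Lemma 4.5.** *Let $\gamma$ be a line of $f$, and let $\nu$ be supported in $[k,k+1]$ with $|\nu|\le1$. Then*
$$\sigma(L_{\gamma,\nu})\le Cv\min\{1,h/|\nabla f(\gamma(k))|\}^{1/2}.$$

*Proof.* Since $|\gamma''|\le\bar\kappa|\gamma'|$, the velocity changes by at most half its length over a time $1/(4\bar\kappa)$. Hence, during $[k,k+1]$, the time spent in any ball of radius $h$ is at most $C\theta$, where $\theta$ is the minimum in the statement.

It follows that $\|\psi_L\|\le C\theta h^{-d-1}$. Also $\int|\psi_L|\le C/h$. So $n\sigma^2\le\bar\kappa\int\psi_L^2\le C\theta h^{-d-2}$. ∎

Let $\mathcal E_q(x,t)$ be the set of $z$ such that
$$|\langle\nu(t),z-\hat\phi_t(x)\rangle|\le q\,\hat\tau(L_{\hat\gamma,\nu})$$
for all covectors $\nu$ along the arc $\hat\gamma$ of $\hat f$ that starts at $x$ and has duration $t$. Since $\nu$ depends linearly on $\nu(t)$, this is an ellipsoid. Its shape matrix is the bootstrap covariance of the linearized error, plus a regularization of order $\sigma_0^2$.

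**Proposition 4.2.** *(a) Whp, for all $x$ and $t$, every point of $\widehat{\mathcal B}(x,t)$ is within $2\ell v$ of $\phi_t(x')$ for some $x'$ within $2\ell v$ of $x$. Whp, every point of $\widehat{\mathcal U}$ is within $2\ell v$ of a point that is not attracted to a mode of $f$.*

*Now fix $f\in\mathcal F$ and $x$ with $f(x)>\lambda$.*

*(b) If $x$ is attracted to a mode, then whp*
$$\mathcal E_{\hat q}(x,t)\subset\widehat{\mathcal B}(x,t)\subset\mathcal E_{\hat q+\varepsilon_n}(x,t)\qquad\text{for all }t\ge0.$$

*(c) Suppose that $x$ is not critical and that its line $\gamma$ converges to a pass. Let $\nu$ be a covector along $\gamma$, and write $L=L_{\gamma,\nu}$ and $\sigma=\sigma(L)$. Then*
$$ch^{1/2}v\le\sigma\le Ch^\beta v\quad\text{for some }\beta>0,$$
*and $L(g)/\sigma$ is asymptotically standard normal. Whp, the set $\{y\in[-\ell v,\ell v]:x+y\nu(0)\in\widehat{\mathcal U}\}$ lies between the two intervals with center $-L(g)$ and half-lengths $(1\pm o(1))\,\hat q\sigma$.*

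In (c), the zone is thinner by a power of $h$ than any tube whose radius is of the order of the error $v$ at the saddles.

*Proof.* Part (a) follows from Theorem 3.1(b). In (b) and (c), Lemma 4.3 applies to every arc $\tilde\gamma\in\mathcal A(\hat f)$ that starts within $2\ell v$ of $x$, and $\pi(\tilde\gamma)=0$ for large $n$.

(b) Theorem 3.1(c) with $F=\tilde F=\hat f$ gives $[\tilde\nu,\hat\gamma-\tilde\gamma]=\mathsf{neg}\cdot\sigma_0$. If $(x,z)$ is in the box of $\tilde\gamma$, the left side of (4.1) therefore equals $|\langle\hat\nu(t),z-\hat\gamma(t)\rangle|+\mathsf{neg}\cdot\sigma_0$, where $\hat\nu$ is the covector along $\hat\gamma$ paired with $\tilde\nu$. With (4.5), this gives the second inclusion.

For the first, Lemma 4.2 with constant $M$ gives $|\hat\nu(t)|\ge c$, and we have $\hat\tau\le Cv$. So $\mathcal E_{\hat q}$ has diameter at most $C\sqrt\ell\,v$, and the box of $\hat\gamma$ itself suffices.

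(c) By Lemma 4.5 and $|\nabla f(\gamma(k))|\ge e^{-\bar\kappa k}|\nabla f(x)|$,
$$\sigma\le Cv\sum_ke^{-\mu k}(he^{\bar\kappa k})^\beta\le Ch^\beta v,\qquad\beta=\min\{1/2,\ \mu/(2\bar\kappa)\}.$$

For the lower bound, take $t\in[1,2]$ and $p\perp\gamma'(t)$ with $|p|\le1$. Since $f\circ\gamma$ increases, only times within $Ch$ of $t$ contribute to $\psi_L(\gamma(t)-hp)$. Hence
$$h^d\psi_L(\gamma(t)-hp)\to\int_{\mathbb R}\langle\nu(t),\nabla K(p+s\gamma'(t))\rangle\,ds.$$
The limit is the derivative, in the direction $\nu(t)\perp\gamma'(t)$, of the function $p\mapsto\int K(p+s\gamma'(t))\,ds$. This function has compact support and nonzero integral, so the derivative does not vanish identically. Integrating over the tube, whose Jacobian is of order $h^{d-1}$, gives $\mathbb E\psi_L^2(X_1)\ge ch^{-d-1}$. The mean of $\psi_L(X_1)$ is bounded, so $\sigma\ge ch^{1/2}v$.

Asymptotic normality follows from Lindeberg's theorem, since $\|\psi_L\|/(n\sigma)\to0$ and the bias is $o(\sigma)$.

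Finally, for every $\tilde\gamma$ as above, (4.9) gives
$$\langle\tilde\nu(0),x+y\nu(0)-\tilde\gamma(0)\rangle=y+L(g)+\mathsf{neg}\cdot\sigma_0,$$
and $\hat\tau(L_{\tilde\gamma,\tilde\nu})=(1+o(1))\sigma$. This gives the outer interval. For the inner interval, we have $|y|\le C\sqrt\ell\,v$, and we take $\tilde\gamma$ to be a shadow of $\gamma$. ∎

## 5 A single line on $[0,\infty)$

### 5.1 Weak convergence

In this subsection $f$ is fixed and no transversality is needed. Suppose that $\gamma(t)=\phi_t(x_0)$ converges to a non-degenerate mode $x_*\ne x_0$, with Hessian $H$.

The difference $y=\gamma-x_*$ solves $y'=(H+E(t))y$ with $E$ integrable. Levinson's theorem [11, Th 1.3.1] provides a basis of solutions $e^{\lambda_kt}(e_k+o(1))$, where $(\lambda_k,e_k)$ are the eigenpairs of $H$. Hence
$$e^{at}(\gamma(t)-x_*)\to w\ne0$$
for an eigenvalue $-a$ of $H$ and a corresponding eigenvector $w$.

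Let $t_n=a^{-1}\log(1/h)$. With $W$ a white noise on $\mathbb R^d$, define
$$Y(p)=\sqrt{f(x_*)}\int\nabla K(p-y)\,W(dy),\qquad U(s)=\int_{-\infty}^se^{(s-s')H}\,Y(e^{-as'}w)\,ds'.$$

**Theorem 5.1.** *Let $f$ have bounded derivatives up to order $m_0\ge3$, and let $K$ satisfy Assumption 2. Suppose that $nh^{d+4}/\log n\to\infty$ and $nh^{d+2+2r}\to0$. Put $u(t)=\hat\phi_t(x_0)-\phi_t(x_0)$ for $t\ge0$, and $u(t)=0$ for $t<0$. Then $u(t_n+\cdot)/v$ converges weakly to $U$ in $C[-\infty,\infty]$. In particular,*
$$\sqrt{nh^{d+2}}\,\sup_{t\ge0}|\hat\phi_t(x_0)-\phi_t(x_0)|\ \Longrightarrow\ \sup_{s\in\mathbb R}|U(s)|.$$
*Moreover, $U(\infty)=-H^{-1}Y(0)$, and $\mathbb P(\sup_s|U(s)|>|U(\infty)|)>0$.*

The bandwidth conditions are implied by those of [2, Th 3.1]. The scaling is the one anticipated in [2], but the error at the mode does not determine the limit.

*Proof.* Lemma 4.2 applies with constant $M$, and $\eta_1,\eta_2\to0$ in probability. The remainder in (4.2) is thus $o_P(\|u\|)$, and the bias contributes $O(h^r)=o(v)$. It suffices to treat
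$$z(t)=v^{-1}\int_0^t\Phi(t,s)\nabla g^\circ(\gamma(s))\,ds.$$

*Early times.* We have $|\nabla f(\gamma(t))|\ge ce^{-at}$. Lemma 4.5, summed over unit intervals, gives $\mathbb E|z(t)|^2\le Ce^{a(t-t_n)}$. Also $\mathbb E|z'(t)|^2\le C$. Hence, for $R>0$,
$$\mathbb E\sup_{t\le t_n-R}|z(t)|^2\le2\int_0^{t_n-R}\mathbb E\,|z||z'|\,dt\le Ce^{-aR/2}. \tag{5.1}$$
Let $z_R$ be defined like $z$, with the integral restricted to $s\ge t_n-R$. Then $\|z-z_R\|\le C\sup_{t\le t_n-R}|z(t)|$.

*Late times.* The field $Y_n(p)=v^{-1}\nabla g^\circ(x_*+hp)$ converges weakly to $Y$, uniformly on compact sets. Its marginals converge by Lindeberg's theorem. Tightness follows from Kolmogorov's criterion, since Rosenthal's inequality gives $\mathbb E|Y_n(p)-Y_n(p')|^k\le C|p-p'|^k$ for any $k>d$.

Uniformly in $s\ge-R$, we have $(\gamma(t_n+s)-x_*)/h\to e^{-as}w$. Since $A(t)\to H$, we also have
$$\sup_{s\ge-R}\int_{-R}^s\big|\Phi(t_n+s,t_n+s')-e^{(s-s')H}\big|\,ds'\to0.$$
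So $z_R(t_n+\cdot)$ converges weakly to the process $U_R$ obtained by restricting the integral defining $U$ to $s'\ge-R$.

*Removing the truncation.* The variance bound for $z$ holds equally for $z_R$. By Fatou's lemma, it passes to $U_R$ and then to $U$, giving $\mathbb E|U(s)|^2\le Ce^{as}$. The argument for (5.1) then shows that $U(-\infty)=0$, and that $\|U-U_R\|\to0$ in probability as $R\to\infty$. Weak convergence follows from the approximation theorem [4, Th 3.2].

The value of $U(\infty)$ follows from the continuity of $Y$. When $e^{-as}|w|>2$, the vector $U(s)$ depends only on the white noise outside the unit ball, so it is independent of $Y(0)$. It is nonzero for some such $s$, because $U'=HU+Y(e^{-as}w)$. This proves the last claim. ∎

### 5.2 Studentized band

**Proposition 5.1.** *Under Assumptions 1–3, fix $f\in\mathcal F$ and a point $x_0$ with $f(x_0)>\lambda$ that is attracted to a mode. Compute $\hat q$ in the flow setting, using only the arcs that start at $x_0$. Then*
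$$\mathbb P\big(\phi_t(x_0)\in\mathcal E_{\hat q}(x_0,t)\text{ for all }t\ge0\big)\to1-\alpha.$$

*Proof.* All penalties vanish for large $n$. For these subfamilies, property (i) of Lemma 4.4 is inherited, and (ii) follows from Lemma 4.3.

For (iii), take $T=C\ell$ with $C$ large. Then $L_{\gamma,\nu}$ is close to $G\mapsto-\langle H^{-1}\nu(T),\nabla G(x_*)\rangle$, whose standard deviation is of order $v$.

Proposition 4.1 therefore applies. By (4.9), coverage holds when $Q\le\hat q-\varepsilon_n$ and fails when $Q>\hat q+\varepsilon_n$. ∎

## 6 Discussion

### 6.1 Bandwidth and smoothness

Theorems 4.1 and 4.2 need four derivatives and a higher-order kernel, which is more than [2] requires for one line on a finite horizon. The reason is the comparison of the uniform remainder $v^2/h$ with $\sigma_0$ in (2.1). A remainder bound that varies along the arc might relax this. We control the bias by undersmoothing, and we make no claim about optimal or adaptive bandwidths.

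### 6.2 Singular arcs

On arcs that approach $Z(\hat f)$, the critical value is raised by up to $\log n$. The proofs show that, with probability tending to one, these arcs do not determine the supremum. We do not know whether the level remains exact without the penalty.

### 6.3 Low density and finite samples

The regions concern a fixed upper level set. Letting $\lambda$ tend to zero would require conditions on the tails of $f$. Our results are asymptotic, and we have not examined the finite-sample coverage numerically.
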